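\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\title{Pointwise emergence via homoclinic bands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kiriki, Nakano and Soma proved that, densely in any Newhouse open set of $\mathcal C^r$ surface diffeomorphisms with $2\le r<\infty$, there is a wandering domain on which the pointwise emergence is super-polynomial. We give a short proof, valid also for $r=\infty$, from classical facts on hyperbolic sets and Sternberg's linearization theorem. We first make the invariant manifolds of the dissipative saddle coincide along an arc. Exponentially small corrections in polynomially small discs along this arc then create an orbit which has prescribed statistics and attracts an open set. The proof uses no thickness, distortion estimates or renormalization.
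\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

An orbit whose time averages fail to converge is said to have \emph{historic behavior} \cite{Ruelle}. Takens \cite{Takens} asked whether this can happen persistently on sets of positive Lebesgue measure. Colli and Vargas \cite{CV} had built such sets, in the form of wandering domains, near an affine horseshoe with a homoclinic tangency, and Kiriki and Soma \cite{KS} found them densely in every Newhouse open set. Following Berger's notion of emergence \cite{Berger17}, Kiriki, Nakano and Soma \cite{KNS} then showed that the averages on these domains can oscillate over an infinite-dimensional set of measures. The aim of this paper is to prove their theorem in an elementary way.

\subsection{Pointwise emergence}
Let $f$ be a diffeomorphism of a closed Riemannian surface $M$. The space $\mathcal P(M)$ of Borel probability measures carries the first Wasserstein metric
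\begin{equation}\label{eq:W}
d(\mu,\nu)=\sup\Big\{\int\varphi\,d\mu-\int\varphi\,d\nu \;\Big|\; \varphi:M\to\mathbb R\text{ is $1$-Lipschitz}\Big\},
\end{equation}
which induces the weak topology. For $x\in M$ put $\delta_x^n(f)=\frac1n\sum_{j=0}^{n-1}\delta_{f^j(x)}$, and let $\mathcal A_x(f)$ be the set of accumulation points of this sequence. The \emph{pointwise emergence} $\mathscr E_x(\epsilon,f)$ of \cite{KNS} is the least cardinality of a finite set $F\subset\mathcal P(M)$ with $\limsup_{n\to\infty}d(\delta^n_x(f),F)\le\epsilon$. Equivalently, it is the least number of closed $\epsilon$-balls that cover $\mathcal A_x(f)$.

\subsection{Historic behavior on wandering domains}
A \emph{wandering domain} is a non-empty connected open set whose forward iterates are pairwise disjoint. We know of two constructions of wandering domains with high pointwise emergence in arbitrary Newhouse open sets; see the survey \cite{Berger26}. The one in \cite{KNS} modifies the argument of \cite{KS}. It finds a chain of tangencies through the fine geometry of thick Cantor sets, and traps a sequence of rectangles along this chain. The other, due to Berger and Biebler \cite{BB}, unfolds five tangencies at once and combines a selection of parameters with H\'enon-like renormalizations. It also covers the $\mathcal C^\infty$ and analytic categories. For perturbations of the Colli--Vargas model, finer control of the statistics was obtained in \cite{KLNSV}.

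\subsection{Main result}
Basic sets and Newhouse open sets are defined in Section \ref{s:key}. We write $\mathcal P_f(\Lambda)$ for the set of $f$-invariant probability measures supported in $\Lambda$.

\begin{mainthm}\label{thm:main}
Let $2\le r\le\infty$. Every Newhouse open set in $\Diff^r(M)$ has a dense subset of maps $f$ with the following property. There are a wandering domain $D$, a basic set $\Lambda$, a saddle fixed point $p\in\Lambda$ and a number $\zeta\in(0,1)$ such that, for every $x\in D$, the $\omega$-limit set of $x$ contains $\Lambda$,
\begin{equation}\label{eq:main1}
\mathcal A_x(f)=\{(1-\zeta)\delta_p+\zeta\mu\mid\mu\in\mathcal P_f(\Lambda)\},
\end{equation}
and
\begin{equation}\label{eq:main2}
\lim_{\epsilon\to0}\frac{\log\mathscr E_x(\epsilon,f)}{-\log\epsilon}=\infty .
\end{equation}
\end{mainthm}

This contains \cite[Theorem A]{KNS}, where $r$ is finite and \eqref{eq:main1} is stated as the inclusion $\supset$.

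Two observations make the proof short. First, once $W^s(p)$ and $W^u(p)$ share an arc, the $k$-th return of the orbit can be given its own disc of radius $k^{-3}$ on that arc, while the correction needed there is exponentially small. This replaces the geometry of Cantor sets. Second, passing through an exact tangency between two equally long stays near a dissipative saddle contracts \emph{all} tangent vectors. Hence round discs can be trapped, and a crude bound on derivatives is enough for the rest of the orbit.

\begin{rmk}
Several ideas are borrowed. Steering one orbit through infinitely many tangencies by perturbations with disjoint supports goes back to \cite{CV}. Long stays near the saddle are used to pay for free excursions in $\Lambda$ in \cite{KS,KNS}, and Sigmund's theorem is used to choose the excursions in \cite{KLNSV}. The density of arcs of tangency (Theorem \ref{thm:band}) is due to Gonchenko, Turaev and Shilnikov \cite{GTS01,GTS07}, as is the idea of raising the order of a tangency by means of a second, quadratic one; see also \cite{Kaloshin,MT}. We include a short proof of the case we need, so that no part of the work is left to those papers. Downarowicz and Newhouse \cite{DN} perturbed along such arcs for a different purpose. Since we use bump functions, we do not recover the results of \cite{BB} on analytic maps and finite-parameter families.
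\end{rmk}

\section{Key definitions and outline of proof}\label{s:key}

\subsection{Preliminary definitions}
A \emph{basic set} is a compact, transitive, locally maximal hyperbolic set in which periodic points are dense. As in \cite{KNS}, we exclude single orbits. A \emph{tangency of} a basic set $\Lambda$ is a non-transverse intersection point of $W^u(c)$ and $W^s(c')$ for some $c,c'\in\Lambda$. It never belongs to $\Lambda$. A saddle fixed point with eigenvalues $|\lambda|<1<|\sigma|$ is \emph{dissipative} if $|\lambda\sigma|<1$.

We use only the following part of the definition of a \emph{Newhouse open set} $\mathcal O\subset\Diff^r(M)$; see \cite{Newhouse} and \cite[\S2.1]{KNS}. Each $f$ in a dense subset of $\mathcal O$ has a basic set $\Lambda$, containing a dissipative saddle fixed point $p$, whose continuation $\Lambda_g$ has a tangency for every $g$ near $f$. We keep the letters $p$ and $\Lambda$ for continuations when the map is clear.

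We call $f$ \emph{linearizable} if it is $\mathcal C^\infty$ and there is a $\mathcal C^\infty$ chart $Q=(-1,1)^2$ centered at $p$ in which
\[
f(x,y)=A(x,y):=(\lambda x,\sigma y)\qquad\text{whenever }(x,y)\in Q\cap A^{-1}Q .
\]
We always take $Q$ relatively compact in a larger such chart. The $x$-axis of $Q$ is a local stable manifold of $p$, and the $y$-axis is a local unstable manifold. By Sternberg's theorem \cite{Sternberg}, a $\mathcal C^\infty$ map is linearizable if $\log|\lambda|/\log|\sigma|$ is irrational. So linearizable maps are dense. A perturbation supported away from $p$ leaves the map linearizable, in the same chart shrunk and rescaled.

\subsection{Homoclinic bands}
We take the following name from \cite{MT}.

\begin{dfn}
A linearizable map $f$ has a \emph{homoclinic band} if an iterate $f^T$, $T\ge1$, sends a non-degenerate compact segment $J$ of the $y$-axis into the $x$-axis.
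\end{dfn}

\begin{thm}\label{thm:band}
Let $2\le r\le\infty$. In any Newhouse open set of $\Diff^r(M)$, the linearizable maps with a homoclinic band at a dissipative saddle fixed point of a basic set are dense.
\end{thm}

\subsection{Copying the statistics of an orbit}
A band allows us to transfer the statistics of any orbit of $\Lambda$ to an open set.

\begin{thm}\label{thm:disc}
Let $f$ be linearizable, with a homoclinic band at a dissipative saddle fixed point $p$ of a basic set $\Lambda$. There is $\zeta\in(0,1)$ with the following property. For any $z\in\Lambda$, one can find a diffeomorphism $g$, arbitrarily $\mathcal C^\infty$-close to $f$ and equal to $f$ near $\Lambda$, and an open disc $D$ such that $\diam g^n(D)\to0$ as $n\to\infty$ and
\[
\mathcal A_x(g)=\{(1-\zeta)\delta_p+\zeta\mu\mid\mu\in\mathcal A_z(f)\}\qquad\text{for all }x\in D.
\]
\end{thm}

\subsection{Plan of the proof}
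Section \ref{s:pre} collects standard facts. Theorems \ref{thm:band} and \ref{thm:disc} are proved in Sections \ref{s:band} and \ref{s:disc}, independently of each other. They imply the main result as follows.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $f$ from Theorem \ref{thm:band}. By Sigmund's theorem, recalled as (B3) below, there is $z\in\Lambda$ with $\mathcal A_z(f)=\mathcal P_f(\Lambda)$. Let $g$ and $D$ be given by Theorem \ref{thm:disc}. Then $\Lambda$ is a basic set of $g$, and \eqref{eq:main1} holds for $g$.

For $x\in D$, the set $\omega(x)$ contains the support of every measure in $\mathcal A_x(g)$. Hence it contains all periodic points of $\Lambda$, and so $\Lambda$ itself.

If $D$ were not wandering, there would be $m\ge1$ and $x\in D$ with $g^m(x)\in D$. Then $\dist(g^n(x),g^{n+m}(x))\to0$, so $g^m$ would be the identity on $\omega(x)\supset\Lambda$. This is impossible, since $\Lambda$ is transitive and is not a single orbit.

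Finally, $\Lambda$ has infinitely many periodic orbits, and their measures are linearly independent. So $\mathcal A_x(g)$ contains a simplex of any given dimension $m$. By \eqref{eq:W}, the metric $d$ on this simplex comes from a norm. Hence the simplex contains at least $C_m\epsilon^{-m}$ points at mutual distances greater than $2\epsilon$, for some $C_m>0$. Thus $\mathscr E_x(\epsilon,g)\ge C_m\epsilon^{-m}$ for every $m$, which gives \eqref{eq:main2}.
\end{proof}

\section{Preliminary}\label{s:pre}

Let $\Lambda$ be a basic set of $f$ containing a saddle fixed point $p$. Because of the fixed point, $f|_\Lambda$ is topologically mixing, and so has Bowen's specification property \cite{Bowen}. Besides the inclination lemma, we need three classical facts. For the first two, see \cite[Chapters 6 and 18]{KH} and \cite{PT}.

\begin{itemize}
\item[(B1)] There are a compact neighborhood $U$ of $\Lambda$ and $\epsilon_0>0$ such that, for $g$ near $f$, the continuation of $\Lambda$ is $\Lambda_g=\bigcap_{j\in\mathbb Z}g^j(U)$. The closed local manifolds $W^s_{\epsilon_0}(c)$ and $W^u_{\epsilon_0}(c)$, $c\in\Lambda_g$, lie in $U$ and depend continuously on $(g,c)$ in the $\mathcal C^1$ topology.
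\item[(B2)] For each $\rho>0$ there is an integer $\tau=\tau(\rho)$ such that, for any $c\in\Lambda$ and $k>2\tau$, some $u\in\Lambda$ satisfies
\begin{align*}
\dist(f^j(u),f^j(c))&\le\rho\quad\text{for }\tau\le j\le k-\tau,\\
\dist(f^j(u),p)&\le\rho\quad\text{for }j\le0\text{ and for }j\ge k.
\end{align*}
(Apply specification to three orbit segments and let the outer two grow.) In particular, $W^s(p)\cap W^u(p)\cap\Lambda$ is dense in $\Lambda$.
\item[(B3)] There is $z\in\Lambda$ with $\mathcal A_z(f)=\mathcal P_f(\Lambda)$. Indeed, such points are residual for any system with specification; see \cite[Theorem 4]{Sigmund} or \cite[Proposition 21.18]{DGS}.
\end{itemize}

All our local perturbations have the same form. Take one or two points of $(W^s(\Lambda)\cap W^u(\Lambda))\setminus\Lambda$, on different orbits. These orbits accumulate only on $\Lambda$. Hence all sufficiently small closed coordinate discs centered at the points are disjoint, and their union $V$ misses $\Lambda$ and all other points of the orbits. We call such discs \emph{small}, and put $g=\psi\circ f$ for a diffeomorphism $\psi$ supported in $V$.

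\begin{itemize}
\item[(P1)] Given a map on each disc that is $\mathcal C^\infty$-close to the identity, a fixed bump function yields $\psi$ that is $\mathcal C^\infty$-close to the identity and equals these maps on the discs of half the radius.
\item[(P2)] If $a\in W^u(p,f)$ and $f^{-j}(a)\notin V$ for all $j\ge1$, then $\psi$ sends a short arc of $W^u(p,f)$ around $a$ into $W^u(p,g)$. If $b\in W^s(p,f)$ and $f^j(b)\notin V$ for all $j\ge1$, then a short arc of $W^s(p,f)$ around $b$ lies in $W^s(p,g)$.
\end{itemize}
To see (P2), note that the hypotheses are open along the two curves, and that they give $g^{-j}(\psi(a))=f^{-j}(a)$ and $g^j(b)=f^j(b)$ for $j\ge1$.

We fix a smooth function $\chi$ on $\mathbb R^2$, supported in the unit disc and equal to $1$ on the disc of radius $1/2$.

\section{Proof of Theorem \ref{thm:band}}\label{s:band}

Let $f$ be linearizable. We say that a homoclinic orbit of $p$ has \emph{order at least} $\ell\ge0$ if, at a point $(\xi,0)$ of the orbit, $W^u(p)$ is locally a graph $y=\phi(x)$ with
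\[
\phi(\xi)=\phi'(\xi)=\dots=\phi^{(\ell)}(\xi)=0 .
\]
For $\ell\ge1$ this is the usual contact of order at least $\ell$ between $W^u(p)$ and $W^s(p)$, which can be checked at any point of the orbit. We shall raise the order one step at a time, using a fresh tangency of $\Lambda$ at each step.

\subsection{Creating a quadratic tangency}

\begin{lem}\label{lem:quad}
Let $f$ be linearizable, $w$ a tangency of $\Lambda$, and $V$ a small disc centered at $w$. There is $\psi$, supported in $V$ and arbitrarily $\mathcal C^\infty$-close to the identity, such that $\psi\circ f$ has a quadratic homoclinic tangency of $p$ in $V$.
\end{lem}

\begin{proof}
Take $\rho\le\epsilon_0$ so small that the local manifolds of size $\rho$ of all points of $\Lambda$ miss $V$. For some $i\ge1$ and $c,c'\in\Lambda$, we have $f^{-i}(w)\in W^u_{\rho/2}(c)$ and $f^i(w)\in W^s_{\rho/2}(c')$. By (B2), there are homoclinic points $c_n\to c$ and $c_n'\to c'$ of $p$ in $\Lambda$. By (B1), there are points
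\[
a_n\in f^i(W^u_\rho(c_n))\subset W^u(p),\qquad b_n\in f^{-i}(W^s_\rho(c_n'))\subset W^s(p)
\]
that tend to $w$, and whose tangent lines tend to the common tangent line at $w$. For large $n$ and all $j\ge1$, the points $f^{-j}(a_n)$ and $f^j(b_n)$ are outside $V$. This holds by continuity for $j<i$, and by the choice of $\rho$ for $j\ge i$.

A Euclidean motion close to the identity takes $a_n$ and its tangent line to $b_n$ and its tangent line. If the resulting curvatures agree, compose it with an arbitrarily small quadratic shear at $b_n$. Now apply (P1) and (P2).
\end{proof}

\subsection{Raising the order}

\begin{lem}\label{lem:raise}
Let $f$ be linearizable, and let $q,q'\notin\Lambda$ be homoclinic points of $p$ on different orbits. Suppose that the orbit of $q$ has order at least $\ell$ and that $q'$ is a quadratic tangency. Then there are linearizable maps $g_n\to f$ in the $\mathcal C^\infty$ topology with homoclinic points $q_n\to q$ of order at least $\ell+1$.
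\end{lem}

\begin{proof}
After moving along the orbits, we may assume that $q=(\xi,0)$ and $q'=(0,\eta)$. Write $W^u(p)$ near $q$ as $y=\phi(x)$, and put $\kappa=\phi^{(\ell+1)}(\xi)$. If $\kappa=0$ there is nothing to prove, so let $\kappa\ne0$. By the Morse lemma, after replacing $x$ by $-x$ if necessary, $W^s(p)$ near $q'$ is a parabola
\[
v\mapsto(v^2,\gamma(v)),\qquad\gamma(0)=\eta,\quad\gamma'(0)\ne0 .
\]
The idea is to pull a translate of this parabola back to $q$. Near its tip, the derivative of order $\ell+1$ of the resulting curve dominates all the lower ones.

For large even $n$ and small $v\neq0$, define for $x$ near $\xi$
\[
Y(x)=\sigma^{-n}\gamma\Big(v\sqrt{1+\lambda^n(x-\xi)/v^2}\Big).
\]
Then $A^n$, followed by the horizontal translation by $v^2-\lambda^n\xi$, sends the graph of $Y$ into the parabola. For $j\ge1$, the $j$-th derivative of $t\mapsto\gamma(v\sqrt{1+t})$ at $t=0$ has the form $v\,h_j(v)$, where $h_j$ is smooth and $h_j(0)=\gamma'(0)\cdot\frac12(\frac12-1)\cdots(\frac12-j+1)\ne0$. Therefore
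\begin{equation}\label{eq:jets}
Y^{(j)}(\xi)=h_j(v)\,\sigma^{-n}v\,(\lambda^n/v^2)^j\qquad(j\ge1).
\end{equation}
In particular, $Y^{(\ell+1)}(\xi)=h_{\ell+1}(v)\,\sigma^{-n}\lambda^{n(\ell+1)}v^{-2\ell-1}$. Choose the sign of $v$ so that this has the sign of $\kappa$. Its modulus tends to $\infty$ as $v\to0$ with $n$ fixed, and to $0$ as $n\to\infty$ with $v$ fixed. By the intermediate value theorem, we can choose $v=v_n\to0$ with $Y^{(\ell+1)}(\xi)=\kappa$.

Since $\sigma^{-n}v_n\to0$, formula \eqref{eq:jets} for $j=\ell+1$ forces $\lambda^n/v_n^2\to\infty$. The same formula then gives $Y^{(j)}(\xi)\to0$ for $1\le j\le\ell$, and clearly $Y(\xi)\to0$. So the Taylor polynomial $P_n$ of $Y$ of degree $\ell$ at $\xi$ tends to $0$. Moreover, $\phi+P_n$ and $Y$ have the same $(\ell+1)$-jet at $\xi$.

Fix small discs $V,V'$ centered at $q,q'$. By (P1), there are $\psi_n\to\mathrm{id}$ supported in $V\cup V'$ such that, on the discs of half the radius,
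\[
\psi_n(x,y)=(x,y+P_n(x))\ \text{ near }q,\qquad
\psi_n(x,y)=(x+v_n^2-\lambda^n\xi,y)\ \text{ near }q'.
\]
Put $g_n=\psi_n\circ f$ and $q_n=(\xi,Y(\xi))=\psi_n(q)$. By (P2), the graph of $\phi+P_n$ near $q_n$ lies in $W^u(p,g_n)$, and a fixed arc of the parabola around $q'$ lies in $W^s(p,g_n)$.

For $0<j<n$, the point $A^jq_n=(\lambda^j\xi,\sigma^{j-n}\gamma(v_n))$ is within $o(1)$ of $f^j(q)$ if $j\le n/2$, and of $f^{j-n}(q')$ otherwise, uniformly in $j$. So it is outside $V\cup V'$ for large $n$, and $g_n^n=\psi_n\circ A^n$ near $q_n$. Hence the graph of $Y$ near $q_n$ lies in $W^s(p,g_n)$. The two graphs have contact of order at least $\ell+1$.
\end{proof}

\subsection{The end of the proof of Theorem \ref{thm:band}}
Let $\mathcal U$ be a non-empty open subset of a Newhouse open set. After shrinking $\mathcal U$, we may assume that (B1) holds on $\mathcal U$ and that, for every $g\in\mathcal U$, the saddle $p$ is dissipative and $\Lambda_g$ has a tangency.

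For $R\in\mathbb N$, let $\mathcal F_R$ be the set of $g\in\mathcal U$ for which $g^R(W^u_{\epsilon_0}(c))$ is tangent to $W^s_{\epsilon_0}(c')$ for some $c,c'\in\Lambda_g$. These sets cover $\mathcal U$, and they are closed in $\mathcal U$ by (B1) and compactness. By Baire's theorem, we may shrink $\mathcal U$ so that $\mathcal U\subset\mathcal F_R$ for one $R$. Put $r'=r$ if $r<\infty$. If $r=\infty$, shrink $\mathcal U$ once more so that it is open in the $\mathcal C^{r'}$ topology of $\Diff^\infty(M)$ for some finite $r'\ge2$.

Call an orbit \emph{long} if it has two points outside $U$ that are at least $R$ iterates apart. This property survives small changes of the map and the initial point, and a long orbit is disjoint from $\Lambda$. Since $\mathcal U\subset\mathcal F_R$,
\begin{equation}\label{eq:short}
\text{for every $g\in\mathcal U$, the set $\Lambda_g$ has a tangency whose orbit is not long.}
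\end{equation}
We claim that, for each $\ell\ge0$, some linearizable map in $\mathcal U$ has a long homoclinic orbit of $p$ of order at least $\ell$.

Let $\ell=0$. Lemma \ref{lem:quad} gives a linearizable map in $\mathcal U$ with a homoclinic tangency of $p$. This orbit is not in $\Lambda$, so it leaves $U$. A slight rotation about one of its points, as in (P1) and (P2), makes it transverse, and it still leaves $U$. By the inclination lemma, there are homoclinic orbits that follow it closely twice, with an arbitrarily long stay near $p$ in between. So there is a long homoclinic orbit. Another slight rotation ensures that $W^u(p)$ is not vertical at its points on the $x$-axis near $p$.

Suppose that the claim holds for $\ell$, with a map $f$ and a homoclinic point $q$. By \eqref{eq:short}, $\Lambda$ has a tangency $w$ that is not on the orbit of $q$. Apply Lemma \ref{lem:quad} in a small disc at $w$ that misses this orbit. By (P2), the orbit of $q$ and its order are unchanged, and we gain a quadratic tangency $q'$ on another orbit. Lemma \ref{lem:raise} now gives homoclinic orbits of order at least $\ell+1$. They are long for large $n$, because $g_n$ and $q_n$ converge. This proves the claim.

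Take $\ell=r'$, and write $W^u(p)$ as $y=\phi(x)$ near a point $q=(\xi,0)$ of the resulting orbit. Then $\phi^{(j)}(x)=O(|x-\xi|^{r'+1-j})$ for $0\le j\le r'$. Hence
\[
\psi(x,y)=\Big(x,\;y-\chi\big(\rho^{-1}(x-\xi,y)\big)\,\phi(x)\Big)
\]
is at $\mathcal C^{r'}$-distance $O(\rho)$ from the identity. For small $\rho$, the map $\psi\circ f$ is linearizable and belongs to $\mathcal U$. By (P2), both invariant manifolds of $p$ for this map contain a segment of the $x$-axis around $q$. A backward iterate of this segment is a homoclinic band. \qed

\section{Proof of Theorem \ref{thm:disc}}\label{s:disc}

We use a Riemannian metric that is Euclidean on $Q$; the conclusion does not depend on this choice. By the chain rule, there is $K\ge2$ such that, for every $k\ge1$, the Lipschitz constant of $f^k$ and its first two derivatives in the chart $Q$ are bounded by $K^k$. Since $p$ is dissipative, we can fix an integer $N\ge 1$ with
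\begin{equation}\label{eq:N}
|\lambda|^N\le|\lambda\sigma|^N\le K^{-4},\qquad|\sigma|^{-N}\le K^{-4}.
\end{equation}
Put $n_k=Nk$ and $\zeta=1/(2N+1)$. Below, $k$ is always sufficiently large, and $O(\cdot)$ and $o(\cdot)$ refer to $k\to\infty$.

The $k$-th block of the orbit that we construct will spend $n_k$ steps near $p$, cross the band, spend $n_k$ more steps near $p$, and then follow the orbit of $z$ for $k$ steps.

\subsection{Orbit segments from the band to itself}
Cut the orbit of $z$ into consecutive pieces of lengths $1,2,3,\dots$. The $k$-th piece starts at time $s_k=k(k-1)/2$. Apply (B2) to $c=f^{s_k}(z)$, with $\rho=\rho_k$ tending to $0$ so slowly that $\tau(\rho_k)=o(k)$. We obtain points $u_k\in\Lambda$ such that $u_k$ is on the $y$-axis, $f^k(u_k)$ is on the $x$-axis, both tend to $p$, and
\begin{equation}\label{eq:follow}
\sum_{j=0}^{k-1}\dist\big(f^j(u_k),f^{s_k+j}(z)\big)=o(k).
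\end{equation}

Let $J$ be the band and $G=f^T$. Take an interior point $(0,\beta)$ of $J$ and a small disc $V\subset Q$ centered there. Since $f^j(J)\to p$ as $j\to\pm\infty$, we can shrink $J$ around $(0,\beta)$ so that the compact set
\[
Z=\Lambda\cup\bigcup_{j\ne0}f^j(J)
\]
is disjoint from $V$. Put
\[
\beta_k=\beta+1/k,\qquad b_k=(0,\beta_k)\in J,\qquad G(b_k)=(\alpha_k,0).
\]

\begin{lem}\label{lem:join}
There is a point $v_k$ with $|v_k-u_k|\le2K^{-2k}$ such that the first coordinate of $v_k$ is $\lambda^{n_k}\alpha_k$ and the second coordinate of $f^k(v_k)$ is $\sigma^{-n_{k+1}}\beta_{k+1}$.
\end{lem}

\begin{proof}
By \eqref{eq:N}, both prescribed numbers have modulus at most $K^{-4k}$. For $|x|,|y|\le K^{-2k}$, the point $f^k(u_k+(x,y))$ is within $2K^{-k}$ of $f^k(u_k)$, so it lies in $Q$. Let $\Phi(x,y)$ be its second coordinate. Then $\Phi(0,0)=0$.

The vector $(0,1)$ spans $E^u(u_k)$. Its image under $Df^k$ has length tending to $\infty$, and is almost vertical because $f^k(u_k)\to p$. Hence $|\partial_y\Phi(0,0)|\ge1$. For $x=\lambda^{n_k}\alpha_k$ and $y=\pm K^{-2k}$, we have
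\[
|\Phi(x,y)-y\,\partial_y\Phi(0,0)|\le K^k(|x|+y^2)\le2K^{-3k}.
\]
So the two values $\Phi(x,\pm K^{-2k})$ have opposite signs and moduli greater than $K^{-4k}$. The intermediate value theorem completes the proof.
\end{proof}

Define
\[
b_k^+=G^{-1}(A^{-n_k}v_k),\qquad b_{k+1}^-=A^{n_{k+1}}f^k(v_k).
\]
We have $A^{-n_k}v_k=(\alpha_k,O(K^{-4k}))$ and $b_{k+1}^-=(O(K^{-4k}),\beta_{k+1})$. Therefore
\begin{equation}\label{eq:gap}
|b_k^\pm-b_k|=O(K^{-4k}).
\end{equation}
The $f$-orbit of $b_k^+$ runs as follows:
\begin{equation}\label{eq:route}
b_k^+\xrightarrow{\ G\ }A^{-n_k}v_k\xrightarrow{\ A^{n_k}\ }v_k\xrightarrow{\ f^k\ }f^k(v_k)\xrightarrow{\ A^{n_{k+1}}\ }b_{k+1}^- .
\end{equation}
Along the first two arrows it stays within $o(1)$ of the forward orbit of $b_k$, because $v_k\to p$. Along the third it stays within $2K^{-k}$ of the orbit of $u_k$. Along the fourth it stays within $o(1)$ of the backward orbit of $b_{k+1}$, because $f^k(v_k)\to p$. Thus all points of the segment \eqref{eq:route}, except its two ends, are within $o(1)$ of $Z$, and hence outside $V$.

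\subsection{The perturbation}
We close the gap between $b_k^-$ and $b_k^+$ by the affine map
\[
H_k(w)=b_k^++DG(b_k^+)^{-1}DG(b_k)\,(w-b_k^-).
\]
By \eqref{eq:gap}, the coefficients of $H_k-\mathrm{id}$ are $O(K^{-4k})$. For large $k_0$, the discs of radius $k^{-3}$ centered at $b_k$, $k\ge k_0$, are disjoint and contained in $V$. Put
\[
\psi(w)=w+\sum_{k\ge k_0}\chi\big(k^3(w-b_k)\big)\,\big(H_k(w)-w\big),\qquad g=\psi\circ f .
\]
For each $i$, the $k$-th term has $\mathcal C^i$ norm $O(k^{3i}K^{-4k})$. Hence $\psi$ is $\mathcal C^\infty$, and it tends to the identity in the $\mathcal C^\infty$ topology as $k_0\to\infty$. Fix a large $k_0$. Then $g$ is a diffeomorphism as close to $f$ as we wish, and $g=f$ near $\Lambda$. By \eqref{eq:gap}, $\psi=H_k$ near $b_k^-$.

For $k>k_0$, put
\[
e_k=f^{k-1}(v_{k-1})=A^{-n_k}b_k^-,\qquad m_k=2n_k+T+k .
\]
Note that $e_k\to p$. Since the segments \eqref{eq:route} meet $V$ only at their ends,
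\[
g^{m_k}=f^k\circ A^{n_k}\circ G\circ H_k\circ A^{n_k}\ \text{ near }e_k,\qquad g^{m_k}(e_k)=e_{k+1}.
\]
By the choice of $H_k$,
\[
Dg^{m_k}(e_k)=Df^k(v_k)\,A^{n_k}\,DG(b_k)\,A^{n_k}.
\]
As $G$ sends $J$ into the $x$-axis, the lower right entry of the bounded matrix $DG(b_k)$ vanishes. Now
\[
A^n\begin{pmatrix}a&b\\c&0\end{pmatrix}A^n=\begin{pmatrix}\lambda^{2n}a&(\lambda\sigma)^nb\\(\lambda\sigma)^nc&0\end{pmatrix},
\]
so \eqref{eq:N} gives
\begin{equation}\label{eq:contract}
\|Dg^{m_k}(e_k)\|=O(K^k\cdot K^{-4k})=o(1).
\end{equation}

\subsection{Trapping a disc}
Since $m_k=O(k)$, there is $L\ge2$ such that $L^k$ bounds both the Lipschitz constants of $g^j$ for $0\le j\le m_k$ and the second derivative of $g^{m_k}$ in the chart $Q$. Let $D_k$ be the open disc of radius $L^{-2k}$ centered at $e_k$. Then
\begin{equation}\label{eq:diam}
\diam g^j(D_k)\le2L^{-k}\qquad(0\le j\le m_k).
\end{equation}
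In particular, $g^{m_k}(D_k)\subset Q$. For $w\in D_k$, Taylor's formula and \eqref{eq:contract} give
\[
|g^{m_k}(w)-e_{k+1}|\le o(1)\,L^{-2k}+L^kL^{-4k}<L^{-2(k+1)} .
\]
Hence there is $k_1>k_0$ such that $g^{m_k}(D_k)\subset D_{k+1}$ for all $k\ge k_1$. Put $D=D_{k_1}$ and $t_k=m_{k_1}+\dots+m_{k-1}$. Then $g^{t_k}(D)\subset D_k$, and $\diam g^n(D)\to0$ by \eqref{eq:diam}.

\subsection{The end of the proof of Theorem \ref{thm:disc}}
Let $x\in D$, and let $\varphi$ be a $1$-Lipschitz function with $\varphi(p)=0$. The estimates below are uniform in $\varphi$.

Consider the points $g^j(e_k)$, $0\le j<m_k$. The first $2n_k+T$ of them consist of two orbit segments of $A$ in $Q$ and $T$ further points. Their distances to $p$ have a bounded sum, by summing geometric series. The remaining points are $f^j(v_k)$, $0\le j<k$, and each is within $2K^{-k}$ of $f^j(u_k)$. So \eqref{eq:follow} and \eqref{eq:diam} give
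\[
\sum_{j=t_k}^{t_{k+1}-1}\varphi(g^j(x))=\sum_{j=s_k}^{s_{k+1}-1}\varphi(f^j(z))+o(k).
\]
Since $m_k=k/\zeta+T$, we have $t_k=s_k/\zeta+O(k)$. Summing over the blocks and dividing by $t_k$, we obtain
\[
\int\varphi\,d\delta_x^{t_k}(g)=\zeta\int\varphi\,d\delta_z^{s_k}(f)+o(1).
\]
The normalization $\varphi(p)=0$ does not affect the supremum in \eqref{eq:W}, so
\[
d\big(\delta_x^{t_k}(g),\;(1-\zeta)\delta_p+\zeta\,\delta_z^{s_k}(f)\big)\to0 .
\]
Finally, $t_{k+1}/t_k\to1$ and $s_{k+1}/s_k\to1$. Hence the sets of accumulation points of $\{\delta_x^{t_k}(g)\}$ and $\{\delta_z^{s_k}(f)\}$ are all of $\mathcal A_x(g)$ and $\mathcal A_z(f)$, respectively. The formula for $\mathcal A_x(g)$ follows. \qed

\end{document}
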